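\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\load}{load}
\newcommand{\Oh}{\mathcal O}

\title{Tight Integrality Gaps for Maximum Disjoint Paths\\ in Tree-Like Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{MaxEDP} and \textsc{MaxNDP}, the task is to connect as many of $k$ terminal pairs as possible by edge-disjoint or node-disjoint paths. We determine, up to constant factors, how the integrality gap of the multi-commodity flow relaxation depends on two measures of tree-likeness.
\begin{itemize}
\item For feedback vertex set number $r$, the gap for \textsc{MaxEDP} is $\Theta(\sqrt r)$, and congestion $\Oh(\log r/\log\log r)$ suffices for a constant-factor approximation. Both bounds improve on those of Fleszar, Mnich and Spoerhase, which depend on $k$.
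\item For treewidth $w$, the gap is $\Theta(w)$ for both \textsc{MaxEDP} and \textsc{MaxNDP}, with arbitrary integer capacities. This proves a conjecture of Chekuri, Khanna and Shepherd. The best previous bound in terms of $w$ alone was $\Oh(w^3)$, for \textsc{MaxEDP}.
\end{itemize}
The upper bounds come with deterministic polynomial-time rounding algorithms. The algorithm for treewidth takes a tree decomposition as input.
\end{abstract}

\section{Introduction}
Let $G$ be an undirected graph on $n$ vertices, and let $\mathcal M=\{(s_1,t_1),\dots,(s_k,t_k)\}$ be a set of terminal pairs. A \emph{routing} connects some of these pairs, each by one path. \textsc{MaxEDP} asks for a largest routing whose paths are edge-disjoint, and \textsc{MaxNDP} for a largest one whose paths are vertex-disjoint. In the capacitated versions, an edge (or vertex) may lie on as many paths as its capacity allows.

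The standard tool for both problems is the multi-commodity flow relaxation. Its integrality gap is $\Oh(\sqrt n)$~\cite{CKS06,KS04}, and an instance of Garg, Vazirani and Yannakakis~\cite{GVY97} matches this bound. For every $h$, this instance is a subcubic piece of a grid with $\Oh(h^2)$ vertices and treewidth $\Oh(h)$. It has fractional value at least $h/2$, yet no two of its pairs can be routed together. Chekuri, Khanna and Shepherd asked whether it is also the worst case in terms of treewidth.

\begin{conjecture}[\cite{CKS09}; see also \cite{EMPR16,FMS}]\label{conj}
On graphs of treewidth $w$, the multi-commodity flow relaxations of \textsc{MaxEDP} and \textsc{MaxNDP} have integrality gap $\Theta(w)$.
\end{conjecture}

For \textsc{MaxEDP}, they bounded the gap by $\Oh(w\log n)$. Chekuri, Naves and Shepherd~\cite{CNS13} obtained the first bound independent of $n$, namely $2^{\Oh(w)}$. Ene, Mnich, Pilipczuk and Risteski~\cite{EMPR16} lowered it to $\Oh(w^3)$. For capacitated \textsc{MaxNDP} they proved a cubic bound in terms of the \emph{pathwidth}; we know of no earlier bound in terms of the treewidth alone.

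Fleszar, Mnich and Spoerhase~\cite{FMS} turned to the \emph{feedback vertex set number} $r$, the least number of vertices whose deletion leaves a forest. They bounded the gap for \textsc{MaxEDP} by $\Oh(\sqrt r\log^{1.5}kr)$, and by $\Oh(\sqrt r\log kr)$ in the journal version. They also routed a constant fraction of the optimum with \emph{congestion} $\Oh(\log kr/\log\log kr)$, that is, with at most this many paths per edge.

\subsection{Motivation and Contribution}
The grid instance gives lower bounds of $\Omega(\sqrt r)$ and $\Omega(w)$. We show that both are tight. Throughout, $r,w\ge1$, and $|f|$ denotes the value of a fractional solution $f$.

Our first result improves both approximation theorems of~\cite{FMS}.

\begin{theorem}\label{thm:fvs}
Let $f$ be a fractional solution for \textsc{MaxEDP} on a unit-capacity graph with feedback vertex set number at most $r$. For every integer $c\ge1$, one can route $|f|/\Oh(1+r^{1/(c+1)}/c)$ pairs with congestion $c$ in polynomial time. In particular, the integrality gap is $\Theta(\sqrt r)$, and $\Omega(|f|)$ pairs can be routed with congestion $\Oh(\log r/\log\log r)$.
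\end{theorem}

The proof is short. A path with $L$ feedback vertices may be very long, but it suffices to test it for conflicts on $\Oh(L)$ of its edges.

Our second and main result settles Conjecture~\ref{conj}.

\begin{theorem}\label{thm:tw}
Let $f$ be a fractional solution for capacitated \textsc{MaxEDP} or capacitated \textsc{MaxNDP} on a graph $G$. Given a tree decomposition of $G$ of width $w$, one can route $\Omega(|f|/w)$ pairs within the capacities in polynomial time. Hence both integrality gaps are $\Theta(w)$.
\end{theorem}

The proofs in~\cite{CNS13,EMPR16} reduce the size of the separators one vertex at a time. We halve it in each step. If the separators have size $a$, a step is charged $\Oh(a)$ times the size of an integral routing, and these charges form a geometric series.

Two ingredients make this possible. Classify the flow paths by the highest node of the decomposition that they reach. The first ingredient (Lemma~\ref{lem:round}) rounds a flow at a loss of $\Oh(a)$ under two conditions: a cut of moderate capacity separates the classes, and each path can send flow out of the subtree of its class. These outgoing flows may cross each other arbitrarily. The second ingredient (Lemma~\ref{lem:prices}) is a metric of small volume in which every path near the boundary of a subtree can send flow out of that subtree. This holds for all subtrees at once, so we may decide where to split the decomposition after seeing the metric.

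Table~\ref{tab} compares the bounds. All results concern the unweighted problems. We do not optimize constants, and we do not claim that Theorem~\ref{thm:fvs} is tight for $c\ge2$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
 & previous bound & this paper\\
\midrule
\textsc{MaxEDP}, gap in $r$ & $\Oh(\sqrt r\log kr)$ \cite{FMS} & $\Theta(\sqrt r)$\\
\textsc{MaxEDP}, congestion for ratio $\Oh(1)$ & $\Oh(\log kr/\log\log kr)$ \cite{FMS} & $\Oh(\log r/\log\log r)$\\
\textsc{MaxEDP}, gap in $w$ & $\Oh(w^3)$ \cite{EMPR16}, $\Oh(w\log n)$ \cite{CKS09} & $\Theta(w)$\\
capacitated \textsc{MaxNDP}, gap in $w$ & $\Oh(w\log w\log n)$ \cite{CKS09} & $\Theta(w)$\\
\bottomrule
\end{tabular}
\caption{Previous and new bounds.}\label{tab}
\end{table}

\medskip\noindent\textbf{Related Work.}
In general graphs, randomized rounding gives a constant ratio with congestion $\Oh(\log n/\log\log n)$~\cite{RT87}, and congestion~2 allows a ratio polylogarithmic in $k$~\cite{CL12}.

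Several of our tools are borrowed. The distinction between short and long paths in Theorem~\ref{thm:fvs} is that of~\cite{CKS06,FMS}. Charging conflicts to the top edges of a tree path is familiar from routing on trees~\cite{GVY97,CEK09}, and a similar argument handles unions of intervals~\cite{BHNSS06}. We combine it with sampling and alteration as in~\cite{BKNS12}. Routing through a small vertex set is due to~\cite{CKS06,CNS13} and is also the basis of~\cite{EMPR16}. Grouping fractional terminals along a spanning tree is a standard device~\cite{CKS05,CNS13}. Growing balls from whole bags to reduce the width resembles the multicut algorithm of Friedrich et al.~\cite{FIKMZ23}.

\section{Preliminaries}
We work with positive integer \emph{vertex} capacities $b$, and write $b(Z)=\sum_{v\in Z}b(v)$. We may assume $b\le k$. This model covers edge capacities: subdivide each edge by a vertex of the same capacity, and give the old vertices capacity $k$. By attaching new leaves, we also assume that the terminals are distinct leaves of capacity~1. These operations turn a tree decomposition of width $w$ into one of width at most $\max\{w,2\}$.

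\medskip\noindent\textbf{Multi-commodity flow relaxation.}
A \emph{flow} is a nonnegatively weighted family of paths, and its value is the total weight. Its \emph{load} at a vertex is the weight of the paths containing that vertex. A flow is \emph{feasible} if its load is at most $b$. A \emph{subflow} arises by decreasing weights. Walks obtained by concatenation are tacitly shortcut to paths.

A \emph{fractional solution} is a feasible flow in which each path joins a terminal pair. An optimal one, with polynomially many paths, can be found by linear programming. Routings are the integral solutions. Deleting all paths that meet a set $Z$ decreases the value of a feasible flow by at most $b(Z)$.

The next proposition is a vertex-capacitated form of \cite[Proposition~3.4]{CNS13}. We include a proof for completeness.

\begin{proposition}\label{prop:sink}
Let $f$ be a flow on paths joining terminal pairs, and let $S$ be a nonempty vertex set. Let $g$ be a flow that sends, for each path $P$ of $f$, $f(P)$ units from a vertex of $P$ to $S$. If $f$ and $g$ together have load at most $\alpha b$, then one can route at least $|f|/(6\alpha|S|)$ pairs in polynomial time.
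\end{proposition}
\begin{proof}
Keep only the part of $g$ that ends at the vertex $z\in S$ receiving the most flow. Both terminals of $P$ can walk along $P$ and then follow this part. After scaling by $1/(2\alpha)$, we have a feasible flow that sends $y_i$ units from each of $s_i$ and $t_i$ to $z$, where $\sum_iy_i\ge|f|/(2\alpha|S|)$.

Replace each vertex $v$ by a clique of $b(v)$ unit-capacity copies, and each edge by all edges between the copies of its ends. Let $\Gamma$ be the clique of $z$. The vertex sets that can be linked to $\Gamma$ by disjoint paths are the independent sets of a matroid, a gammoid. For a vertex set $Y$, let $\partial Y$ consist of the vertices of $Y$ that lie in $\Gamma$ or have a neighbor outside $Y$. By Menger's theorem, $\rk X=\min_{Y\supseteq X}|\partial Y|$. Hence $\rk X=|\partial X|$ for every flat $X$, and at most $\rk X$ units of our flow start in any set $X$.

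Let $J$ be a maximal set of pairs whose terminals form an independent set. These pairs can be routed through $\Gamma$. Let $F$ be the closure of their terminals. The vertices outside $F$ are partitioned into classes $C$ such that $F\cup C$ is a flat of rank $\rk F+1$. By maximality, each pair has a terminal in $F$ or has both terminals in one class. Suppose that $q$ classes contain a pair. Their union with $F$ has rank at most $2|J|+q$, so $\sum_iy_i\le2|J|+q$. It remains to route $q$ pairs.

For a class $C$, let $Z_C=\partial F\setminus\partial(F\cup C)$. Each vertex of $Z_C$ has a neighbor outside $F$, and all such neighbors lie in $C$. So the sets $C\cup Z_C$ are pairwise disjoint. Every component $L$ of the graph induced by $C\cup Z_C$ meets $C$, and therefore
\[
1\le|\partial(F\cup L)|-|\partial F|=|L\cap\partial(F\cup C)|-|L\cap Z_C| .
\]
Over all components, the right-hand sides sum to $|\partial(F\cup C)|-|\partial F|=1$. Thus $C\cup Z_C$ is connected, and we can route one pair in each of the $q$ sets.
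\end{proof}

We also use a theorem of Garg, Vazirani and Yannakakis on multiway cuts.

\begin{proposition}[\cite{GVY04}]\label{prop:multiway}
Let $U$ be a set of pairwise non-adjacent uncapacitated vertices in a graph whose other vertices have capacities $b$. In polynomial time one can find a set $Y$, disjoint from $U$, that separates every two vertices of $U$, together with a feasible flow of value at least $b(Y)/2$ on paths joining distinct vertices of $U$.
\end{proposition}

\section{Bi-Criteria Approximation via Feedback Vertex Sets}
This section proves Theorem~\ref{thm:fvs}. Here $G$ is the original graph with unit edge capacities.

\subsection{Algorithm}
Compute a feedback vertex set $R$ with $|R|\le2r$~\cite{BBF99}, and root each tree of $G-R$. The \emph{segments} of a path $P$ are the components of $P-R$. An edge of $P$ is a \emph{key edge} of $P$ if it is incident to $R$, or if it belongs to a segment and is incident to the highest vertex of that segment. Put
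\[
L=c\,r^{c/(c+1)},\qquad \theta=\min\bigl\{1,\ (c/\mathrm e)(12L)^{-1/c}\bigr\}.
\]
A path of $f$ is \emph{short} if it has at most $L$ vertices in $R$, and \emph{long} otherwise. This splits $f$ into $f_{\rm short}$ and $f_{\rm long}$. We return the larger of the following two routings.
\begin{enumerate}
\item Independently for each pair, sample at most one of its short paths, taking $P$ with probability $\theta f(P)$. Then delete, simultaneously, every sampled path that has a key edge lying on at least $c$ other sampled paths.
\item Choose the vertex $z\in R$ that carries the most long flow, and apply Proposition~\ref{prop:sink} to the paths through $z$, with $S=\{z\}$ and $\alpha=2$.
\end{enumerate}

\subsection{Analysis}
\begin{lemma}\label{lem:key}
The first routing has congestion at most $c$.
\end{lemma}
\begin{proof}
Suppose that $c+1$ surviving paths use an edge $e$. Then $e$ is not a key edge of any of them, so it lies in $G-R$. Each of these paths has a segment containing $e$. This segment contains the entire forest path from $e$ up to its own highest vertex. Choose the segment whose highest vertex is lowest. The last edge of its upward path is a key edge and lies on all $c+1$ paths, a contradiction.
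\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
A short path has at most $2L+2(L+1)\le6L$ key edges. Let $\xi_P$ indicate that $P$ is sampled, and let $N_{P,e}$ count the other pairs whose sampled path uses $e$. The number of surviving paths is at least
\[
\sum_{P\text{ short}}\xi_P\Bigl(1-\sum_{e\text{ key edge of }P}\binom{N_{P,e}}{c}\Bigr).
\]
The variable $N_{P,e}$ is independent of $\xi_P$, and it is a sum of independent indicators with total mean at most $\theta$. Hence $\mathbf E\binom{N_{P,e}}c\le\theta^c/c!\le(\mathrm e\theta/c)^c\le1/(12L)$. So the displayed sum has expectation at least $\theta|f_{\rm short}|/2$. The method of conditional expectations attains this value deterministically, as it only requires evaluating elementary symmetric polynomials.

The vertex $z$ carries at least $L|f_{\rm long}|/(2r)$ flow, so the second routing has size at least $L|f_{\rm long}|/(24r)$. Since $(12c)^{1/c}\le12$, the overall loss is at most
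\[
2/\theta+24r/L=\Oh\bigl(1+r^{1/(c+1)}/c\bigr).
\]
This is $\Oh(\sqrt r)$ for $c=1$. For large $r$, it is $\Oh(1)$ for $c=\lceil2\log r/\log\log r\rceil$. The grid instance has $r=\Oh(h^2)$ and gap $\Omega(h)$, which gives the lower bound.
\end{proof}

\section{Tight Approximation Bound via Treewidth}
This section proves Theorem~\ref{thm:tw}. We say \emph{vertex} for $G$ and \emph{node} for the decomposition. The induction controls only the separators of a decomposition, so we use the following notion.

\begin{definition}
A \emph{layout} of $G$ is a rooted forest $T$ with a partition of $V(G)$ into possibly empty \emph{blocks} $X_t$, $t\in V(T)$, such that the ends of each edge lie in the same block or in the blocks of a node and one of its ancestors. Let $D_t$ be the union of the blocks of $t$ and its descendants. Let $S_t$ be the set of vertices outside $D_t$ with a neighbor in $D_t$. The \emph{width} of the layout is $\max_t|S_t|$.
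\end{definition}

Each node counts as its own ancestor. The vertices of $S_t$ lie in blocks of proper ancestors of $t$; in particular, $S_t=\emptyset$ for a root. Among the nodes whose blocks a path $P$ meets, one is an ancestor of all the others. We call it the \emph{top} $\tau(P)$ of $P$. Thus $P\subseteq D_{\tau(P)}$. We fix an \emph{anchor} $v_P\in V(P)\cap X_{\tau(P)}$.

A layout restricts to every induced subgraph. It can also be \emph{coarsened} to a node set $N$ containing all roots, by merging each node into its nearest ancestor in $N$. Coarsening preserves $D_t$ and $S_t$ for $t\in N$, and anchors remain anchors.

\subsection{Isolated Flows That Escape}

\begin{definition}
Fix a layout and a fractional solution $f$. A vertex set $Z$ \emph{isolates} $f$ if all paths of $f$ avoid $Z$, and paths with different tops lie in different components of $G-Z$. We say that $f$ \emph{escapes at rate $\rho$} if some feasible flow sends $\rho f(P)$ units from $v_P$ to $V(G)\setminus D_{\tau(P)}$, simultaneously for all paths $P$ of $f$.
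\end{definition}

The next lemma rests on a simple observation. If a path joins $X_t$ to $X_{t'}$ with $t\ne t'$, then it leaves $D_t$ or it leaves $D_{t'}$. So it does not matter which two blocks a path joins, and single-commodity flows suffice to find many useful paths.

\begin{lemma}\label{lem:round}
Consider a layout of width at most $a$, where $a\ge1$, and let $\rho,\theta\in(0,1]$. If $f$ is isolated by $Z$ and escapes at rate $\rho$, then one can find in polynomial time a routing $\mathcal R$ with
\[
\rho|f|\le2701\,a|\mathcal R|/\theta+75\,\theta\,b(Z).
\]
\end{lemma}
\begin{proof}
Let $V_t$ be the union of the components of $G-Z$ that contain a path of $f$ with top $t$. These sets are pairwise disjoint.

\medskip\noindent\textbf{Step 1: Grouping the flow into units.}
Take a depth-first search forest of $G-Z$. Each path $P$ of $f$ has a highest vertex $u_P$ in this forest and lies in the subtree of $u_P$. Give each vertex $u$ the mass $m(u)=\sum_{P:u_P=u}f(P)$. Proceed bottom-up. Whenever the remaining subtree of a vertex $u$ has mass at least~1, detach it as a \emph{piece} with \emph{head} $u$. Put $\eta_u=\max\{1,\lfloor m(u)\rfloor\}$ for each head, and $\eta=\sum_u\eta_u$.

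The heads have total mass at most $2\eta$. Deleting them from the search forest leaves trees of mass less than~1 each. At most $\eta$ of these trees contain the parent of a head. Each of the others is a full subtree, and so contains an entire path of $f$ if its mass is positive. One such path from each tree gives a routing $\mathcal R_0$ with
\begin{equation}\label{eq:tokens}
|f|\le3\eta+|\mathcal R_0| .
\end{equation}

For each head $u$, choose a subflow $f_u$ of value $\eta_u$. Use paths with $u_P=u$ if $m(u)\ge1$, and otherwise paths with $u_P$ in the piece of $u$. The head can send $f_u(P)$ units to $v_P$, first within its piece to $u_P$ and then along $P$. These flows lie in $G-Z$ and have total load at most $2b$.

Within $V_t$, they form a single-commodity flow from the heads to $X_t$ with integer supplies. By integrality, there are also $\eta_u$ paths within $V_t$ from each head $u\in V_t$ to $X_t$, with total load at most $2b$. Each of these paths defines a \emph{token} $j$. It has \emph{class} $t(j)=t$, the end $x_j\in X_t$ of the path as its \emph{position}, and the subflow $f_j=f_u/\eta_u$ of value~1. Going from $x_j$ back to the head and on to the anchors gives a flow $h_j$ within $V_t$ that sends $f_j(P)$ units from $x_j$ to each $v_P$. There are $\eta$ tokens, $\sum_jf_j$ is a subflow of $f$, and $\sum_jh_j$ has load at most $4b$.

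\medskip\noindent\textbf{Step 2: Finding integral exits.}
An \emph{exit} for token $j$ is a path from $x_j$ to $S_{t(j)}$. Every path from $x_j$ that leaves $D_{t(j)}$ begins with an exit. We find exits for $\eta'\ge\rho\eta/25$ distinct tokens, with total load at most $b$.

Follow the flows $\rho h_j$ by the escaping flow, and scale by $1/5$. This gives a feasible flow of value $\Phi=\rho\eta/5$ in which each token $j$ sends at most one unit out of $D_{t(j)}$.

Add an uncapacitated vertex $z_t$ for each class $t$. For each token $j$, add a vertex of capacity~1, also called $j$, adjacent to $x_j$ and $z_{t(j)}$. Apply Proposition~\ref{prop:multiway} to the vertices $z_t$, and let $Y$ be the resulting set. We obtain exits in two ways.

First, split the vertices $z_t$ greedily into two sides so that at least half of the flow of Proposition~\ref{prop:multiway} runs between the sides. An integral maximum flow between the sides consists of at least $b(Y)/4$ paths. Passing to subpaths, we get as many paths in $G$, each joining the positions of two tokens of different classes, with no token used twice. By the observation before the lemma, each contains an exit for one of its two tokens.

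Second, take the flow of value $\Phi$, and delete the part that meets $Y$ or belongs to a token in $Y$. At least $\Phi-b(Y)$ units remain. In each component of $G-Y$, all remaining tokens have the same class $t$. So the flow in this component is a single-commodity flow to $V(G)\setminus D_t$. By integrality, there are exits for at least $\Phi-b(Y)$ tokens.

The better choice gives $\eta'\ge\max\{b(Y)/4,\Phi-b(Y)\}\ge\Phi/5=\rho\eta/25$.

\medskip\noindent\textbf{Step 3: Routing.}
Declare each class \emph{active} independently with probability $\theta$. Keep an exit if its class is active and it meets $V_{t'}$ for no other active class $t'$. An exit visits a vertex of $Z$ immediately before it first enters the set $V_{t'}$ of another class. Over all exits, there are thus at most $b(Z)$ such entries. The expected number of kept exits is therefore at least $\theta\eta'-\theta^2b(Z)$. We attain this bound by conditional expectations.

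For each active class $t$, form an instance on $V_t$ and the kept exits of class $t$. Vertices in $V_t$ retain their capacity. Any other vertex gets as capacity the number of these exits through it. Over all active classes, these capacities sum to at most $b$.

In the instance of $t$, consider the sum of the flows $f_j$ over the tokens of class $t$ with a kept exit. Its anchors reach $S_t$ by following $h_j$ backwards and then the exit of $j$. So Proposition~\ref{prop:sink} applies with $\alpha=1+4+1=6$. The union $\mathcal R_1$ of the resulting routings satisfies $36a|\mathcal R_1|\ge\theta\eta'-\theta^2b(Z)$. By \eqref{eq:tokens},
\[
\rho|f|\le75\eta'+|\mathcal R_0|\le2700\,a|\mathcal R_1|/\theta+75\,\theta\,b(Z)+|\mathcal R_0| .
\]
We return the larger of $\mathcal R_0$ and $\mathcal R_1$.
\end{proof}

\subsection{Prices and Regions}
Given \emph{prices} $\ell\colon V(G)\to\mathbb R_{\ge0}$, let $\vol(\ell)=\sum_vb(v)\ell(v)$, and give each edge $uv$ the length $\ell(u)+\ell(v)$. For a node $t$ of a layout, put
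\[
d_t(v)=\min\bigl\{8,\ \operatorname{dist}(v,V(G)\setminus D_t)\bigr\}.
\]
This function vanishes outside $D_t$, and it does not decrease when $t$ is replaced by an ancestor. It is unaffected by a coarsening that retains $t$.

\begin{lemma}\label{lem:prices}
Given a layout, a fractional solution $f$ and $\rho>0$, one can find in polynomial time prices $\ell$ with $\vol(\ell)\le16\rho|f|$ and a feasible flow $g=\sum_Pg_P$ with the following property. If $P$ is a path of $f$ and $t$ is an ancestor of $\tau(P)$ with $d_t(v_P)\le4$, then $g_P$ sends at least $\rho f(P)$ units from $v_P$ to $V(G)\setminus D_t$.
\end{lemma}
\begin{proof}
Let $M=16\rho|f|$, and assume $M>0$. Consider the polytope of prices with volume $M$. Consider also the polytope of families $g=(g_P)$ in which $g_P$ is a flow of value at most $2\rho f(P)$ on paths that start at $v_P$ and have at least one edge. No capacities are imposed on $g$.

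Call $\ell$ a \emph{response} to $g$ if it maximizes $\sum_v\ell(v)\load_g(v)$. Call $g$ a \emph{response} to $\ell$ if
\begin{itemize}
\item all paths with positive weight have length at most 8, and
\item $g_P$ sends $2\rho f(P)$ units to $V(G)\setminus D_t$ for every ancestor $t$ of $\tau(P)$ with $d_t(v_P)<8$.
\end{itemize}
Such a $g$ exists: for each $P$, use a shortest path out of $D_t$ for the highest such $t$, if there is one. Both response sets are convex, and both relations have closed graphs. By Kakutani's fixed point theorem, some $\ell$ and $g$ are responses to each other. The prices on a path with at least one edge sum to at most its length. Hence
\[
M\cdot\max_v\frac{\load_g(v)}{b(v)}=\sum_v\ell(v)\load_g(v)\le8\cdot2\rho|f|=M,
\]
and $g$ is feasible.

For the algorithm, we solve a linear system of polynomial size. Its variables are prices $\ell$ of volume at most $M$, single-source flows $g_P$ in arc form with a feasible sum, and functions $\pi_t\colon V(G)\to[0,8]$. Each $\pi_t$ must vanish outside $D_t$ and satisfy $|\pi_t(u)-\pi_t(v)|\le\ell(u)+\ell(v)$ on every edge. For each ancestor $t$ of $\tau(P)$, the flow $g_P$ must send at least $2\rho f(P)(1-\pi_t(v_P)/8)$ units from $v_P$ to $V(G)\setminus D_t$.

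The fixed point solves this system with $\pi_t=d_t$. Every solution has $\pi_t\le d_t$, and therefore has the required property.
\end{proof}

The next lemma cuts out, for all nodes $t$ at once, the vertices of $X_t$ that are far from the outside of $D_t$.

\begin{lemma}\label{lem:regions}
Given a layout and prices $\ell$, one can find in polynomial time a set $Z$ with $b(Z)\le4\vol(\ell)$ and sets $B_t\subseteq A_t\subseteq D_t$ such that
\begin{enumerate}
\item[(a)] the sets $A_t$ are pairwise disjoint;
\item[(b)] each component of $G-Z$ that meets a set $A_t$ or $B_t$ is contained in that set;
\item[(c)] a vertex $u\in X_t$ lies in $A_t$ if $d_t(u)>3$, and in $B_t$ if $d_t(u)>4$;
\item[(d)] every $u\in B_t$ has $d_t(u)>3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $e_t(u)$ be the maximum of $d_{t'}(u)$ over the children $t'$ of $t$, or 0 if $t$ is a leaf. Put
\[
\phi_t(u)=\max\bigl\{0,\ \min\{d_t(u)-2,\ 2-e_t(u)\}\bigr\},\qquad\phi=\sum_t\phi_t .
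\]
Along an edge, $\phi_t$ changes by at most the length of the edge. If $\phi_t(u)>0$, then $u\in D_t$, and $d_{t'}(u)<2$ for all proper descendants $t'$ of $t$. So the functions $\phi_t$ have disjoint supports.

For $\lambda>0$, let $Z_\lambda=\{u:|\phi(u)-\lambda|\le2\ell(u)\}$. Consider an edge $uv$ of length $\delta$ with $\phi_t(u)>\lambda\ge\phi_t(v)$. Then $|\phi(u)-\lambda|\le\delta$ and $\phi(v)\ge\phi_t(v)\ge\lambda-\delta$. Moreover, either $\phi(v)=\phi_t(v)\le\lambda$, or $\phi(v)=\phi_{t'}(v)\le\phi_{t'}(u)+\delta=\delta$ for some $t'\ne t$. Thus $|\phi(v)-\lambda|\le\delta$ as well. It follows that the end of $uv$ with the larger price lies in $Z_\lambda$.

Since $\int_0^2b(Z_\lambda)\,d\lambda\le4\vol(\ell)$, there are $\lambda_1\in(0,1)$ and $\lambda_2\in(1,2)$ with $b(Z_{\lambda_1})+b(Z_{\lambda_2})\le4\vol(\ell)$. Only $\Oh(n)$ thresholds need to be tried. Take $Z=Z_{\lambda_1}\cup Z_{\lambda_2}$, $A_t=\{\phi_t>\lambda_1\}$ and $B_t=\{\phi_t>\lambda_2\}$. We have shown (a) and (b). Property~(c) holds because $e_t$ vanishes on $X_t$, and (d) holds because $\lambda_2>1$.
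\end{proof}

\subsection{Approximation Algorithm}
We now show that, unless there is a large routing, most of the flow can be isolated.

\begin{lemma}\label{lem:main}
There is an absolute constant $K$ with the following property. Given a layout of width at most $a\in\mathbb R_{\ge0}$ and a fractional solution $f$, one can find in polynomial time a set $Z$ with $b(Z)\le|f|$, a subflow $f'$ isolated by $Z$, and a routing $\mathcal R$ such that
\[
|f'|\ge0.9|f|-Ka|\mathcal R| .
\]
\end{lemma}
\begin{proof}
If $a<1$, then no edge joins different blocks, and we take $Z=\mathcal R=\emptyset$ and $f'=f$. So let $a\ge1$, and assume the lemma for $a/2$. We construct several routings below. We return the largest, and denote its size by $\nu$.

Apply Lemma~\ref{lem:prices} with $\rho=10^{-4}$. The prices satisfy $4\vol(\ell)\le0.01|f|$. Call a path $P$ \emph{near} if $d_{\tau(P)}(v_P)\le4$, and let $f_{\rm near}$ be the flow on the near paths. Let $Z$ be the set that Lemma~\ref{lem:regions} yields for the given layout. Let $f'$ be the flow on the paths that avoid $Z$ and are not near. By (a)--(c), $Z$ isolates $f'$. Since $|f'|\ge0.99|f|-|f_{\rm near}|$, it suffices to prove
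\begin{equation}\label{eq:goal}
|f_{\rm near}|\le0.03|f|+Ka\nu .
\end{equation}

\medskip\noindent\textbf{Step 1: Coarsening the layout.}
Select nodes top-down, starting with all roots. Let $t$ be a non-root node, and let $p$ be its nearest selected proper ancestor. Select $t$ if and only if
\begin{equation}\label{eq:select}
|\{u\in S_t:d_p(u)\le3\}|\le a/2 .
\end{equation}
The \emph{coarse layout} is the coarsening to the selected nodes. We denote its blocks by $\bar X_p$ and its tops by $\bar\tau(P)$. The nodes merged into $p$, including $p$, form the \emph{band} of $p$. For a child $t$ of $p$ in the coarse layout,
\begin{equation}\label{eq:sep}
S_t\cap D_p\subseteq\bar X_p .
\end{equation}
Apply Lemma~\ref{lem:regions} to the coarse layout, with the same prices. From now on, $A_p$ and $B_p$ denote the resulting sets, and $Z_1$ the resulting cut. We have $b(Z_1)\le0.01|f|$.

\medskip\noindent\textbf{Step 2: Cutting off deep paths.}
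Call a path $P$ of $f$ \emph{deep} for $p$ if $P\subseteq A_p$ and $\bar\tau(P)\ne p$. Such a path lies in $A_p\cap D_t$ for a coarse child $t$ of $p$. In $G[A_p]$, compute a maximum flow to $A_p\cap\bar X_p$ in which each deep path $P$ supplies at most $f(P)$ units at $v_P$. Let $\mu_p$ be its value. A minimum cut consists of a vertex set $Y_p$ and some deep paths, which we call \emph{dropped}, of total flow $\mu_p-b(Y_p)$. In $G[A_p]$, the set $Y_p$ separates the anchors of all other deep paths from $A_p\cap\bar X_p$. We claim that
\begin{equation}\label{eq:deep}
\sum_p\mu_p\le12a\nu .
\end{equation}

Stop each path of the maximum flow at its first vertex in $\bar X_p$. By \eqref{eq:sep}, a path starting in $D_t$ then stays in $D_t$ until it ends in $S_t$. Let $u_t\in S_t$ receive the most flow from $D_t$, say $y_t$ units. Then $\sum_ty_t\ge\mu_p/a$, where $t$ ranges over the coarse children of $p$.

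If $0<y_t<1$, route one deep path inside $A_p\cap D_t$. If $y_t\ge1$, take the graph induced by $A_p\cap D_t$ and $u_t$, and give $u_t$ the capacity $\lfloor y_t\rfloor$. Weight each deep path in $D_t$ by the amount it sends to $u_t$. Proposition~\ref{prop:sink}, with $\alpha=2$, routes at least $y_t/12$ pairs in this graph.

Over all $p$ and $t$, the sets $A_p\cap D_t$ are pairwise disjoint and avoid all the vertices $u_{t'}$. The capacities given to a vertex $u$ in the role of $u_t$ sum to at most $b(u)$. So all these routings combine into one, which proves \eqref{eq:deep}.

\medskip\noindent\textbf{Step 3: Splitting the instance.}
Let $Z_2=Z_1\cup\bigcup_pY_p$. A path is \emph{retained} if it is near, avoids $Z_2$ and is not dropped. Suppose that a component of $G-Z_2$ meets $A_p\cap\bar X_p$. By (b), it lies in $A_p$. By the choice of $Y_p$, every retained path $P$ in it has $\bar\tau(P)=p$. We call the component \emph{fine} if it lies in $B_p$. Otherwise it is disjoint from $B_p$, and we call it \emph{middle}. Components that meet no set $A_p\cap\bar X_p$ are \emph{coarse}.

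Let $f_{\rm f}$, $f_{\rm m}$ and $f_{\rm c}$ be the flows on the retained paths in fine, middle and coarse components. By \eqref{eq:deep},
\begin{equation}\label{eq:split}
|f_{\rm f}|+|f_{\rm m}|+|f_{\rm c}|\ge|f_{\rm near}|-0.01|f|-12a\nu .
\end{equation}

Restrict the coarse layout to the union $G_{\rm c}$ of the coarse components. Let $t$ be a coarse child of $p$. A vertex $u\in S_t$ with $d_p(u)>3$ lies in $D_p$. By \eqref{eq:sep} and (c), it lies in $A_p\cap\bar X_p$, and so not in $G_{\rm c}$. By \eqref{eq:select}, the layout of $G_{\rm c}$ therefore has width at most $a/2$.

Now let $C\subseteq B_p$ be a fine component. Coarsen the \emph{original} layout to the roots and the band of $p$, and restrict it to $C$. The retained paths in $C$ have their original tops in this band, so they keep them. Since $C\subseteq D_p$, the separator of $p$ becomes empty. Every other node $t$ of the band violates \eqref{eq:select}, so (d) gives $|S_t\cap C|<a/2$. Hence this layout also has width at most $a/2$.

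Apply the induction hypothesis to $G_{\rm c}$ with $f_{\rm c}$, and to each fine component with its part of $f_{\rm f}$. We obtain cuts of total capacity at most $|f|$, and subflows $f'_{\rm c}$ of $f_{\rm c}$ and $f'_{\rm f}$ of $f_{\rm f}$. The instances are vertex-disjoint, so their routings combine into one. Therefore
\begin{equation}\label{eq:rec}
|f'_{\rm f}|+|f'_{\rm c}|\ge0.9\,(|f_{\rm f}|+|f_{\rm c}|)-Ka\nu/2 .
\end{equation}

\medskip\noindent\textbf{Step 4: Rounding the isolated flows.}
Let $Z_3$ be the union of $Z_2$ and the cuts from the recursive calls. Then $b(Z_3)\le2|f|+12a\nu$. We return to the whole graph $G$ and check the hypotheses of Lemma~\ref{lem:round} for two flows.

In the original layout, $Z_3$ isolates $f'_{\rm f}$. Its paths are near, so it escapes at rate $\rho$ by Lemma~\ref{lem:prices}.

In the coarse layout, $Z_3$ isolates $f'_{\rm c}+f_{\rm m}$, because the retained paths in a middle component share their coarse top. Let $P$ be a path of this flow, and let $p=\bar\tau(P)$. Its anchor lies in $\bar X_p$. The anchor is outside $A_p$ if its component is coarse, and outside $B_p$ if its component is middle. In both cases (c) gives $d_p(v_P)\le4$. As $p$ is an ancestor of $\tau(P)$, Lemma~\ref{lem:prices} shows that this flow escapes at rate $\rho$ in the coarse layout.

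Both layouts have width at most $a$. Apply Lemma~\ref{lem:round} to each of the two flows with $\theta=\rho/30000$, and add the bounds. This gives
\begin{equation}\label{eq:round}
|f'_{\rm f}|+|f'_{\rm c}|+|f_{\rm m}|\le0.01|f|+K_0a\nu
\end{equation}
for an absolute constant $K_0$ that does not depend on $K$. Combining \eqref{eq:split}, \eqref{eq:rec} and \eqref{eq:round},
\begin{align*}
|f_{\rm near}|&\le0.01|f|+12a\nu+\tfrac{10}{9}\bigl(0.01|f|+K_0a\nu+Ka\nu/2\bigr)\\
&\le0.03|f|+\bigl(12+2K_0+\tfrac59K\bigr)a\nu .
\end{align*}
For $K=27+5K_0$, this implies \eqref{eq:goal}.

The recursion has depth $\Oh(\log(a+2))$, and the instances at each depth are vertex-disjoint. So the running time is polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Pass to vertex capacities as in the preliminaries, and assume $w\ge2$. Root the tree decomposition, and let $X_t$ consist of the vertices whose highest bag is that of $t$. This is a layout. Both $X_t$ and $S_t$ are contained in the bag of $t$, so each has at most $w+1$ vertices.

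Apply Lemma~\ref{lem:main} with $a=w+1$, and obtain $Z$, $f'$ and $\mathcal R$. In each component of $G-Z$, all paths of $f'$ meet the same block $X_t$. Apply Proposition~\ref{prop:sink} in each component that contains such a path, with $\alpha=2$ and with $S$ the part of $X_t$ in that component. Together these give a routing $\mathcal R'$ with $|f'|\le12(w+1)|\mathcal R'|$. Hence
\[
0.9|f|\le(K+12)(w+1)\max\{|\mathcal R|,|\mathcal R'|\},
\]
and the larger routing connects $\Omega(|f|/w)$ pairs. The grid instance of~\cite{GVY97} gives the matching lower bound for both problems.
\end{proof}

\end{document}
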